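# Exact boundary regularity for mixed local and nonlocal equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for a second-order elliptic operator plus a jump operator. For an arbitrary Lévy measure we determine the exact modulus of continuity of the gradient up to the boundary and the leading boundary singularity of the Hessian. This contains the main theorem of Abatangelo, Affili and Cozzi, removes its ε-loss at $s=1/2$, and gives a converse. For smooth data and smooth stable kernels we describe the solution to all orders at the boundary, in every dimension. Logarithms occur exactly when $s$ is rational with even denominator.

## 1. Introduction

### 1.1. Setting

Let $\alpha\in(0,1)$ and let $\Omega\subset\mathbb R^n$ be a bounded open set with $C^{2,\alpha}$ boundary. Write $d$ for the signed distance to $\partial\Omega$, positive inside, and $\nu=\nu(y)$ for the inner normal at $y\in\partial\Omega$. Put $\Omega_t=\{d\ge t\}$. We consider solutions $u\in C^2(\Omega)\cap C(\mathbb R^n)$ of
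$$Pu+Ju=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega,\tag{1.1}$$
where $f\in C^\alpha(\overline\Omega)$ and
$$Pu=-a^{ij}\partial_{ij}u+b\cdot Du+cu,$$
$$Ju(x)=\int\big(u(x)-u(x+z)+\mathbf 1_{B_1}(z)\,z\cdot Du(x)\big)\,q(x,z)\,d\mu(z).$$
We assume throughout that:

- $(a^{ij})\ge\Lambda^{-1}I$, $c\ge0$, and $q\ge0$ is Borel;
- $a^{ij}$, $b$, $c$ and all the functions $q(\cdot,z)$ have $C^\alpha(\overline\Omega)$ norm at most $\Lambda$;
- $\mu$ is a Lévy measure, that is, a measure on $\mathbb R^n\setminus\{0\}$ with $\int\min(1,|z|^2)\,d\mu<\infty$.

No symmetry, density, scaling or lower bound is required of $\mu$.

### 1.2. Known results

To my knowledge, the best known boundary regularity is that of Abatangelo, Affili and Cozzi [1, Theorem 1.1]. They take $a^{ij}=p(x)\delta^{ij}$, $c=0$, $q=q(x)$ and $d\mu=k(z)\,dz$, with $k$ even and comparable to $|z|^{-n-2s}$. They prove that

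- $u\in C^{2,\min(\alpha,1-2s)}(\overline\Omega)$ if $s<1/2$;
- $u\in C^{1,1-\varepsilon}(\overline\Omega)$ for every $\varepsilon\in(0,1)$ if $s=1/2$;
- $u\in C^{1,2-2s}(\overline\Omega)$ if $s>1/2$.

They show sharpness by one-dimensional examples with specially constructed right-hand sides [1, Theorem 1.2].

Their theorem improved results of Biagi, Dipierro, Valdinoci and Vecchi [2], Biswas, Modasiya and Sen [3], and Su, Valdinoci, Wei and Zhang [13]. Since then, Pontes and Yang [12] obtained $C^{1,\beta}$ regularity for $\beta<\min(1,2-2s)$, with general symmetric stable operators and bounded $f$. Cheng and Su [4] treated the parabolic problem for $s<1/2$.

Solvability and maximum principles for general jump operators have a longer history (see [7, 11]), and I claim no novelty for them.

### 1.3. New results

Put $m_t(z)=\min(1,|z|/t)$ and $\gamma=(3-\alpha)/2$, so that $1<\gamma<2-\alpha$. Define
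$$\omega(r)=r+\int_{B_1}|z|\min(|z|,r)\,d\mu,\qquad W(t)=1+\int_{B_1}|z|\,m_t(z)^\gamma\,d\mu,$$
$$\phi(t)=1+\sup_{0<r\le1}r^{-\alpha}\int_{B_1}\min(r,|z|)\,m_t(z)^2\,d\mu .$$
The function $\omega$ is increasing and concave, and $\omega(0+)=0$.

**Theorem A (arbitrary Lévy measures).** *Problem (1.1) has a unique solution $u$, and $u\in C^1(\overline\Omega)$. If $\|f\|_{C^\alpha(\overline\Omega)}\le1$, then $\|u\|_{C^1(\overline\Omega)}\le C$ and, for $x,x'\in\Omega$ and $t>0$,*
$$|Du(x)-Du(x')|\le C\omega(|x-x'|),\qquad |D^2u(x)|\le CW(d(x)),\qquad [D^2u]_{C^\alpha(\Omega_t)}\le C\phi(t).$$
*If $\int_{B_1}|z|\,d\mu<\infty$, then $u\in C^2(\overline\Omega)$.*

The constant $C$ depends only on $n,\alpha,\Lambda,\Omega$, a bound for $\int\min(1,|z|^2)\,d\mu$, and a rate for the convergence $\int_{B_r}|z|^2d\mu\to0$ as $r\to0$.

For $s\in(0,1)$, consider the condition
$$\mu(\{|z|\ge r\})\le C_0\,r^{-2s}\qquad(0<r\le1).\tag{$H_s$}$$

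**Corollary.** *Assume $(H_s)$ and $\|f\|_{C^\alpha(\overline\Omega)}\le 1$. The following hold with $C=C(n,\alpha,\Lambda,\Omega,s,C_0)$.*

1. *If $s<1/2$, then $\|u\|_{C^{2,\min(\alpha,1-2s)}(\overline\Omega)}\le C$.*
2. *If $s>1/2$, then $\|u\|_{C^{1,2-2s}(\overline\Omega)}\le C$.*
3. *If $s=1/2$, then $|D^2u|\le C(1+|\log d|)$ and $Du$ has modulus of continuity $Cr(1+|\log r|)$. Moreover, $Du$ is in the Zygmund class:*
$$|Du(x+h)+Du(x-h)-2Du(x)|\le C|h|\qquad(x,\,x\pm h\in\overline\Omega).$$

The next theorem shows that $\omega$ is the exact modulus, for every measure and every domain. For $y\in\partial\Omega$ put
$$a_\nu(y)=a^{ij}(y)\nu_i\nu_j,\qquad K(y,t)=\int_{B_1}(-z\cdot\nu-t)_+\,q(y,z)\,d\mu(z).$$

**Theorem B (exact behaviour).**

(a) *If $\int_{B_1}|z|\,d\mu=\infty$, then as $t\to0$, uniformly in $y\in\partial\Omega$,*
$$D^2u(y+t\nu)=-\frac{\partial_\nu u(y)}{a_\nu(y)}\,K(y,t)\,\nu\otimes\nu+o(W(t)).$$

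(b) *Let $\Omega$ be connected, $\inf q>0$, $f\ge0$ and $f\not\equiv0$. For every Lévy measure $\mu$ there is $c_0>0$ such that*
$$\sup_{x,x'\in\overline\Omega,\ |x-x'|\le r}|Du(x)-Du(x')|\ge c_0\,\omega(r)\qquad(0<r\le1).$$
*In particular,*
$$u\in C^{1,1}(\overline\Omega)\iff u\in C^2(\overline\Omega)\iff\int_{B_1}|z|\,d\mu<\infty.$$
*If $s\ne1/2$ and $1-2s\le\alpha$, then $u\in C^{3-2s}(\overline\Omega)$ if and only if $(H_s)$ holds for some $C_0$.*

For example, for $-\Delta+(-\Delta)^{1/2}$ part (a) reads
$$D^2u(y+t\nu)=\pi^{-1}\partial_\nu u(y)\,(\log t)\,\nu\otimes\nu+o(|\log t|).$$
For $d\mu=\mathbf 1_{B_1}|z|^{-n-2}\log^{-2}(e/|z|)\,dz$, the exact modulus of $Du$ is $1/\log(e/r)$, which is not even a Dini modulus.

The last theorem goes beyond the threshold $C^{3-2s}$ to all orders. Let $\delta$ be positive in $\Omega$, equal to $d$ near $\partial\Omega$, and as regular on $\overline\Omega$ as $\partial\Omega$ is.

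**Theorem C (all orders).** *Suppose that $\partial\Omega$ is smooth and $a^{ij},b,c,f\in C^\infty(\overline\Omega)$. Let $d\mu=|z|^{-n-2s}dz$, and let $q(x,z)=q(x,z/|z|)=q(x,-z)$ be smooth on $\overline\Omega\times S^{n-1}$. Put $\sigma=2-2s$. Then $\partial_\nu u\in C^\infty(\partial\Omega)$, and the following hold, with fractions written in lowest terms.*

(i) *If $s$ is irrational, then $u=\delta\,F(x,\delta^\sigma)$ with $F\in C^\infty(\overline\Omega\times\mathbb R)$.*

(ii) *If $s$ has odd denominator $N=2L+1$, then $u=\sum_{\ell=0}^{L}g_\ell\,\delta^{1+\ell\sigma}$ with $g_\ell\in C^\infty(\overline\Omega)$.*

(iii) *If $s$ has even denominator $2N$, then $u=\delta\,F(x,\delta^\sigma,\delta^{N\sigma}\log\delta)$ with $F\in C^\infty(\overline\Omega\times\mathbb R^2)$.*

*Suppose also that $\partial_\nu u(y)\neq0$ and $q(y,\cdot)\not\equiv0$. Then $t^{1+\ell\sigma}$ has a nonzero coefficient in the expansion of $u(y+t\nu)$ for all $\ell\ge 0$ in case (i), for $\ell\le L$ in case (ii), and for $\ell<N$ in case (iii). In case (iii), the coefficient of $t^{1+N\sigma}\log t$ is nonzero too.*

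Thus $u=\delta F(x,\delta\log\delta)$ when $s=1/2$, whereas $u=g_0\delta+g_1\delta^{5/3}$ when $s=2/3$.

Theorem C is the counterpart, for mixed operators, of Grubb's theorem that $u/\delta^s$ is smooth for the fractional Laplacian [8]. The powers and logarithms are those of the one-dimensional examples in [1, Section 6]. Kukuljan [10] obtained related expansions for $(-\Delta)^s+b\cdot D$.

As in [1], we treat $J$ as a perturbation in weighted Hölder spaces. Our spaces are modelled on those of Gilbarg and Hörmander [5], with a weight built from $\mu$. For Theorem B we analyse the boundary layer created by each jump $z$ separately. Theorem C uses Nirenberg's difference quotients and the calculus of conormal distributions [9, §18.2].

## 2. Weighted spaces and the local operator

We use the weak maximum principle and Schauder theory for $P$ [6, Corollary 3.2, Theorems 6.2, 6.6, 6.14]. In particular, for $F\in C^\alpha(\overline\Omega)$, the solution $P^{-1}F$ with zero boundary values satisfies $\|P^{-1}F\|_{C^{2,\alpha}(\overline\Omega)}\le C\|F\|_{C^\alpha(\overline\Omega)}$.

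Write $|g|_{0;t}$ and $[g]_{\alpha;t}$ for the supremum norm and Hölder seminorm on $\Omega_t$. Set
$$|g|_{\alpha;t}=|g|_{0;t}+[g]_{\alpha;t},\qquad |v|_{2+\alpha;t}=|v|_{0;t}+|Dv|_{0;t}+|D^2v|_{\alpha;t}.$$

### 2.1. Geometry

Fix $t_0\in(0,1/20)$ so small that $(y,t)\mapsto y+t\nu(y)$ parametrizes $\{|d|\le12t_0\}$, and that $d$ is $C^2$ on this set with $10t_0|D^2d|\le1$. For each $x\in\overline\Omega$ there is a unit vector $e$ with
$$d(x'+\tau e)\ge\min\{d(x')+\tau/2,\ 2t_0\}\qquad(|x'-x|\le t_0,\ 0\le\tau\le4t_0).\tag{2.1}$$
Indeed, take $e=Dd(x)$ if $d(x)<7t_0$, and any $e$ otherwise.

Let $0\le t\le t_0$, $x,x'\in\Omega_t$ and $r=|x-x'|\le t_0$. By (2.1), the polygonal path
$$x\ \to\ x+4re\ \to\ x'+4re\ \to\ x'\tag{2.2}$$
lies in $\Omega_t$, and its middle side lies in $\Omega_r$. Hence
$$|g(x)-g(x')|\le9r\,|Dg|_{0;t}.\tag{2.3}$$
For $\varepsilon\le t_0$, every point of $\Omega_t$ lies in a closed ball of radius $\varepsilon$ contained in $\Omega_t$. The mean value theorem on that ball gives
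$$|D^2v|_{0;t}\le C\big(\varepsilon^{-1}|Dv|_{0;t}+\varepsilon^\alpha[D^2v]_{\alpha;t}\big).\tag{2.4}$$
Finally, dyadic subdivision of a normal segment gives
$$|g(y+t\nu)-g(y+t'\nu)|\le\sum_{j\ge0,\ 2^jt<t'}(2^jt)^\alpha[g]_{\alpha;2^jt}\qquad(0<t<t'\le t_0).\tag{2.5}$$

### 2.2. The spaces

The weights $\phi,W\ge1$ are finite and nonincreasing, and $t^2\phi(t)$ is nondecreasing. Also
$$\phi(t)\le1+\int_{B_1}|z|^{1-\alpha}m_t(z)^2\,d\mu.\tag{2.6}$$
Direct integration gives
$$\int_t^\infty r^{\alpha-1}m_r(z)^2\,dr\le C|z|^\alpha m_t(z)^{2-\alpha},\qquad\int_0^rm_t(z)^\gamma\,dt\le C\min(r,|z|).$$
Therefore
$$\int_t^1r^{\alpha-1}\phi(r)\,dr\le CW(t),\qquad rW(r)\le\int_0^rW(t)\,dt\le C\omega(r).\tag{2.7}$$

Define
$$\|F\|_Y=\sup_{0<t\le t_0}\frac{|F|_{\alpha;t}}{\phi(t)},\qquad\|v\|_X=\sup_{0<t\le t_0}\frac{|v|_{2+\alpha;t}}{\phi(t)}.$$
Let $Y$ consist of the functions on $\Omega$ with $\|F\|_Y<\infty$. Let $X$ consist of the $v\in C^2(\Omega)\cap C(\mathbb R^n)$ that vanish outside $\Omega$ and have $\|v\|_X<\infty$. For $v\in X$, the Lipschitz constant on $\mathbb R^n$ is $\operatorname{Lip}v=\sup_\Omega|Dv|$.

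**Lemma 1.** *If $\|v\|_X\le1$, then $\|v\|_{C^1(\overline\Omega)}\le C$, $|D^2v|\le CW(d)$, and $Du$-type increments satisfy $|Dv(x)-Dv(x')|\le C\omega(|x-x'|)$. If $\int_{B_1}|z|\,d\mu<\infty$, then $v\in C^2(\overline\Omega)$. Moreover, for every $\eta>0$ and $v\in X$,*
$$\operatorname{Lip}v\le\eta\|v\|_X+C_\eta\|v\|_\infty.\tag{2.8}$$

*Proof.* By (2.5) and $\phi(r)\le4\phi(2r)$,
$$|D^2v(y+t\nu)-D^2v(y+t'\nu)|\le C\int_t^{2t'}r^{\alpha-1}\phi(r)\,dr.$$
Taking $t'=t_0$ and using (2.7) gives $|D^2v|\le CW(d)$.

If $\int_{B_1}|z|\,d\mu<\infty$, then $W$ is bounded, so the integral above converges at $0$. Then $D^2v(y+t\nu)$ converges uniformly as $t\to0$, and $v\in C^2(\overline\Omega)$.

In general $W$ is integrable at $0$, so integration along normals bounds $Dv$. Integration along (2.2) gives, for $r=|x-x'|\le t_0$,
$$|Dv(x)-Dv(x')|\le C\int_0^{4r}W(\tau/2)\,d\tau+CrW(r)\le C\omega(r).$$
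For $r>t_0$, use the bound on $Dv$.

Finally, the mean value theorem on balls of radius $\varepsilon$ gives $\operatorname{Lip}v\le C\omega(\varepsilon)\|v\|_X+C\varepsilon^{-1}\|v\|_\infty$. This implies (2.8). ∎

It follows that $X$, like $Y$, is a Banach space, and that $X$ embeds compactly in $C^1(\overline\Omega)$.

### 2.3. The local operator

**Lemma 2.** *Let $G\in C^\alpha(\overline\Omega)$ vanish on $\Omega_{t_0}$, and suppose that $[G]_{\alpha;\tau}\le A\tau^{-2}$ for all $\tau>0$. Then $v=P^{-1}G$ satisfies*
$$|v|+d|Dv|+d^2|D^2v|\le CAd^\alpha,\qquad|v|_{2+\alpha;t}\le CAt^{-2}\quad(0<t\le t_0).$$

*Proof.* By (2.5) with $t'=t_0$, we have $|G|\le CAd^{\alpha-2}$. Also
$$P\delta^\alpha=\alpha(1-\alpha)\delta^{\alpha-2}a^{ij}\partial_i\delta\,\partial_j\delta+O(\delta^{\alpha-1})\ge c_1d^{\alpha-2}-C_1$$
with $c_1>0$. Since $0\le P^{-1}1\le Cd$, comparison with $CA(\delta^\alpha+C_1P^{-1}1)$ gives $|v|\le CAd^\alpha$.

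The scaled interior Schauder estimate on $B_{d(x)/2}(x)$ now gives the first assertion, together with
$$[D^2v]_{C^\alpha(B_{d(x)/4}(x))}\le CAd(x)^{-2}.$$
This bounds the Hölder quotient of $D^2v$ at pairs with $t\le d(x)\le d(x')$ and $|x-x'|<d(x)/4$. For the remaining pairs, use $|D^2v|\le CAd^{\alpha-2}$. ∎

**Proposition 3.** *The map $P:X\to Y$ is an isomorphism, and $\|P^{-1}\|\le C$. Every $v\in X$ is the limit in $C^1(\overline\Omega)$ of a sequence in $X\cap C^{2,\alpha}(\overline\Omega)$ that is bounded in $X$.*

*Proof.* The map is bounded by (2.3) and injective by the maximum principle.

Let $\|F\|_Y\le1$. For $t\le t_0$, let $F_t$ extend $F|_{\Omega_t}$ to $\overline\Omega$ with the same supremum norm and Hölder seminorm (McShane's extension, truncated). Then $\|F_t\|_{C^\alpha(\overline\Omega)}\le\phi(t)$. Since $\phi$ is nonincreasing, $\|F_t\|_Y\le1$.

Suppose first that $F\in C^\alpha(\overline\Omega)$, and fix $t\le t_0$. The global Schauder estimate gives $|P^{-1}F_t|_{2+\alpha;t}\le C\phi(t)$. The function $G=F-F_t$ vanishes on $\Omega_t$, and for $\tau<t$,
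$$[G]_{\alpha;\tau}\le2\phi(\tau)\le2t^2\phi(t)\,\tau^{-2}.$$
Lemma 2 gives $|P^{-1}G|_{2+\alpha;t}\le C\phi(t)$. Since $t$ was arbitrary, $\|P^{-1}F\|_X\le C$.

For general $F$, the functions $P^{-1}F_t$ are therefore bounded in $X$. Along a sequence $t\to0$ they converge in $C^1(\overline\Omega)\cap C^2_{\rm loc}(\Omega)$ to some $v$ with $\|v\|_X\le C$ and $Pv=F$. This proves both assertions. ∎

## 3. Proof of Theorem A and the Corollary

**Lemma 4.** *For every $\eta>0$ and $v\in X$, we have $\|Jv\|_Y\le\eta\|v\|_X+C_\eta\operatorname{Lip}v$.*

*Proof.* Fix $t\le t_0$. Put $M_1=\operatorname{Lip}v$ and $M_2=|v|_{2+\alpha;t/2}\le4\phi(t)\|v\|_X$. Write
$$T_zv(x)=v(x+z)-v(x)-z\cdot Dv(x).$$
For $|z|\le t_0$ and $x,x'\in\Omega_t$ with $r=|x-x'|\le t_0$, we claim that
$$|T_zv(x)|\le M_2|z|^2+2M_1|z|\mathbf 1_{\{|z|>t/2\}},$$
$$|T_zv(x)-T_zv(x')|\le CM_2|z|^2r^\alpha+CM_1\min(r,|z|)\mathbf 1_{\{|z|>t/2\}}.$$

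For $|z|\le t/2$, both follow from Taylor's formula in $\Omega_{t/2}$. Let $|z|>t/2$. The bound $|T_zv|\le2M_1|z|$ gives the first inequality, and also the second when $r\ge|z|$. When $r<|z|$, use (2.3) and then (2.4) with $\varepsilon=|z|$:
$$|T_zv(x)-T_zv(x')|\le2M_1r+9r|z|\,|D^2v|_{0;t}\le CM_1r+CM_2r|z|^{1+\alpha}.$$
Since $r|z|^{1+\alpha}\le r^\alpha|z|^2$, the claim follows.

Next, $\mathbf 1_{\{|z|>t/2\}}\le4m_t(z)^2$, so
$$\int_{t/2<|z|<1}\min(r,|z|)\,d\mu\le4r^\alpha\phi(t)\qquad(0<r\le1).$$
Let $J_\rho$ be the part of $J$ coming from $|z|<\rho$, where $\rho\le t_0$. Integrate the claim, and use the supremum bound for pairs with $r>t_0$. This gives
$$|J_\rho v|_{\alpha;t}\le C\phi(t)\Big(\|v\|_X\int_{B_\rho}|z|^2d\mu+M_1\Big).$$
The remaining jumps have finite mass. By (2.3) and (2.4),
$$|(J-J_\rho)v|_{\alpha;t}\le C_\rho\big(M_1+|D^2v|_{0;t}\big)\le C_\rho\big(\varepsilon^{-1}M_1+\varepsilon^\alpha\phi(t)\|v\|_X\big).$$
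Choose first $\rho$ and then $\varepsilon$ small. ∎

We include the standard barrier arguments in the generality needed here.

**Lemma 5.** *Every solution of (1.1) satisfies $u\le C\sup f_+$. If $\Omega$ is connected and $0\le f\not\equiv0$, then $u>0$ in $\Omega$ and $\liminf_{t\to0}u(y+t\nu)/t>0$ for all $y\in\partial\Omega$.*

*Proof.* If a bounded continuous function $v$ has a positive global maximum at $x\in\Omega$ and is $C^2$ near $x$, then $(P+J)v(x)\ge0$.

Let $\Omega\subset B_R$ and $w=(e^{\lambda(R+1)}-e^{\lambda x_1})_+$. Since $w$ is concave in $B_{R+1}$, the jumps with $|z|<1$ contribute nonnegatively to $Jw$ in $\Omega$. For the other jumps, $w(x)-w(x+z)\ge-e^{\lambda x_1}$. Thus, for large $\lambda$,
$$(P+J)w\ge(\Lambda^{-1}\lambda^2-C\lambda-C)e^{\lambda x_1}\ge c_1>0\quad\text{in }\Omega.$$
If $c_1M>\sup f_+$, then $u-Mw$ cannot have a positive maximum. This proves the first assertion. Applied to $-u$, it shows that $u\ge0$ when $f\ge0$.

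Now let $f\ge0$, and suppose that $u>0$ in a ball $B_\rho(x_0)\subset\Omega$. Put $E=e^{-\lambda|x-x_0|^2}$ and $\psi=E-e^{-\lambda\rho^2}$. The inequality $e^\theta\ge1+\theta$ gives $T_zE\ge-\lambda|z|^2E$, so $J\psi\le C(\lambda+1)E$. For large $\lambda$, therefore,
$$(P+J)\psi\le(-\Lambda^{-1}\lambda^2\rho^2+C\lambda+C)E<0\qquad(\rho/2<|x-x_0|<\rho).$$
For small $\varepsilon>0$ we have $\varepsilon\psi\le u$ outside this annulus, hence everywhere. So $u$ grows at least linearly along the radius from any zero on $\partial B_\rho(x_0)$.

If $u\not\equiv0$ had a zero in the connected set $\Omega$, some such ball would touch an interior zero. This is impossible, since $Du=0$ there. Thus $u>0$ in $\Omega$, and interior tangent balls give the last assertion. ∎

*Proof of Theorem A.* Uniqueness follows from Lemma 5. Proposition 3, Lemma 4 and (2.8) give
$$\|v\|_X\le C\big(\|(P+\theta J)v\|_Y+\|v\|_\infty\big)\qquad(v\in X,\ 0\le\theta\le1).\tag{3.1}$$

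We claim that the last term can be dropped, at the price of another constant independent of $\theta$. Otherwise there are $v_j$ and $\theta_j\to\theta$ with $\|v_j\|_X=1$ and $(P+\theta_jJ)v_j\to0$. Then $(P+\theta J)v_j\to0$. A subsequence of $v_j$ converges uniformly, so by (3.1) it converges in $X$. Its limit is a nonzero element of the kernel of $P+\theta J$. This contradicts Lemma 5, applied with $\theta q$ in place of $q$.

The method of continuity [6, Theorem 5.2] now shows that $P+J:X\to Y$ is onto. For $f\in C^\alpha(\overline\Omega)$, (3.1) and Lemma 5 give $\|u\|_X\le C\|f\|_{C^\alpha(\overline\Omega)}$, with the stated dependence of $C$. Lemma 1 finishes the proof. ∎

*Proof of the Corollary.* By dyadic summation, $(H_s)$ gives, for $t\le 1$,
$$\int_{|z|<t}|z|^\beta d\mu\le Ct^{\beta-2s}\quad(\beta>2s),\qquad\int_{t\le|z|<1}|z|^\beta d\mu\le\begin{cases}Ct^{\beta-2s}&(\beta<2s),\\ C\log(e/t)&(\beta=2s).\end{cases}$$

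If $s>1/2$, then $\omega(r)\le Cr^{2-2s}$ for $r\le1$.

If $s<1/2$, then $\int_{B_1}\min(r,|z|)\,d\mu\le Cr^{1-2s}$. Hence $\phi$ is bounded once $\alpha$ is replaced by $\min(\alpha,1-2s)$.

If $s=1/2$, then $\omega(r)\le Cr\log(e/r)$ and $W(t)\le C\log(e/t)$ for $r,t\le1$. Also $\phi(t)\le Ct^{-\alpha}$ by (2.6). It remains to prove the Zygmund estimate, and we may assume $r=|h|\le t_0/2$. Let $g=Du$ and $\xi=4re$, with $e$ as in (2.1). For $x'\in\{x,x\pm h\}$,
$$|g(x')-2g(x'+\xi)+g(x'+2\xi)|\le\int_0^{4r}|Dg(x'+\tau e+\xi)-Dg(x'+\tau e)|\,d\tau\le C\int_0^{4r}\frac{r^\alpha}{\tau^\alpha}\,d\tau\le Cr.$$
It therefore suffices to bound the second differences of $g$ with step $h$ centred at $x+\xi$ and at $x+2\xi$. The corresponding segments lie in $\Omega_r$ by (2.1). So these differences are at most $Cr^{1+\alpha}\phi(r)\le Cr$. ∎

## 4. Proof of Theorem B

Suppose that $v\in C^{2,\beta}(\overline\Omega)$, with $0<\beta\le\alpha$, vanishes on $\partial\Omega$ and is extended by zero. Let $U\in C_c^{2,\beta}(\mathbb R^n)$ extend $v|_{\overline\Omega}$, and put $U^{\rm ext}=U\mathbf 1_{\mathbb R^n\setminus\Omega}$. Then $U^{\rm ext}$ is Lipschitz and $v=U-U^{\rm ext}$. Hence, in $\Omega$,
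$$Jv=JU+\int G_z\,d\mu(z),\qquad G_z(x)=q(x,z)\,U^{\rm ext}(x+z).\tag{4.1}$$
By Taylor's formula, $JU\in C^\beta(\overline\Omega)$.

### Proof of (a)

**Step 1: reduction to single jumps.** Fix $\eta>0$. By Proposition 3 and Lemma 4, there is $v\in X\cap C^{2,\alpha}(\overline\Omega)$ with
$$\operatorname{Lip}(u-v)+\|J(u-v)\|_Y\le\eta.$$
Apply (4.1) to $v$. For $|z|<t_0$, the function $G_z$ vanishes on $\Omega_{|z|}$ and satisfies $|G_z|\le C|z|$ and $[G_z]_{\alpha;0}\le C|z|^{1-\alpha}$. Put $v_z=P^{-1}G_z$. Lemma 2 with $A=C|z|^{3-\alpha}$, and the global Schauder estimate, give
$$|v_z|+d|Dv_z|+d^2|D^2v_z|\le C|z|^{3-\alpha}d^\alpha,\qquad[D^2v_z]_{\alpha;0}\le C|z|^{1-\alpha}.\tag{4.2}$$
These constants may depend on $U$.

The map $z\mapsto v_z\in C^2(\overline\Omega)$ is Borel, because $P^{-1}$ turns uniform convergence of $C^\alpha$-bounded sequences into $C^2$ convergence. By (4.2), it can be integrated over $B_{t_0}$ and differentiated twice in $x\in\Omega$ under the integral sign. Uniqueness for $P$ gives
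$$u=P^{-1}\Big(f-JU-\int_{|z|\ge t_0}G_z\,d\mu\Big)-P^{-1}J(u-v)-\int_{|z|<t_0}v_z\,d\mu.\tag{4.3}$$
The first term has bounded Hessian. The Hessian of the second is at most $C\eta W(d)$, with $C$ independent of $\eta$.

**Step 2: the boundary layer of one jump.** Put
$$R_z(y,t)=D^2v_z(y+t\nu)-\frac{q(y,z)\,\partial_\nu v(y)}{a_\nu(y)}(-z\cdot\nu-t)_+\,\nu\otimes\nu.$$
We claim that
$$\sup_{y\in\partial\Omega,\ 0<t\le t_0}\frac{|R_z(y,t)|}{|z|\,m_t(z)^\gamma}\longrightarrow0\qquad\text{as }z\to0.\tag{4.4}$$
If $t\ge T|z|$ with $T\ge1$, the second term of $R_z$ vanishes, and (4.2) bounds the quotient by $CT^{-(1-\alpha)/2}$. So it suffices to show that $R_{z_j}(y_j,t_j)/r_j\to0$ whenever $r_j=|z_j|\to0$ and $t_j/r_j$ is bounded.

Pass to a subsequence along which $y_j\to y$, $z_j/r_j\to\zeta$, $t_j/r_j\to\tau_0$ and $q(y_j,z_j)\to q_0$. Set
$$V_j(\xi)=r_j^{-3}v_{z_j}(y_j+r_j\xi).$$
The rescaled domains converge to the half-space $H=\{\xi\cdot\nu>0\}$, where $\nu=\nu(y)$. By (4.2), the seminorms $[D^2V_j]_{C^\alpha}$ are bounded, and a subsequence converges in $C^2_{\rm loc}(H)$. The limit $V$ satisfies
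$$|V|\le C(\xi\cdot\nu)^\alpha,\qquad a^{ij}(y)\partial_{ij}V=q_0\,\partial_\nu v(y)\,(-\zeta\cdot\nu-\xi\cdot\nu)_+.$$

For $h\perp\nu$, the function $V(\cdot+h)-V$ solves the homogeneous equation, vanishes on $\partial H$, and grows sublinearly. A linear change of variables, odd reflection and Liouville's theorem show that it is zero. Thus $V$ depends only on $\xi\cdot\nu$, and
$$D^2V(\tau\nu)=\frac{q_0\,\partial_\nu v(y)}{a_\nu(y)}(-\zeta\cdot\nu-\tau)_+\,\nu\otimes\nu.$$
By the uniform Hölder bound, $D^2V_j(t_j\nu(y_j)/r_j)$ converges to this expression at $\tau=\tau_0$, even when $\tau_0=0$. This proves (4.4).

**Step 3: conclusion.** Choose $\varepsilon<t_0$ so that the supremum in (4.4) is at most $\eta$ for $|z|<\varepsilon$. The jumps with $|z|\ge\varepsilon$ contribute bounded terms to the Hessian of (4.3) and to $K$. Since $0\le K\le\Lambda W$, replacing $\partial_\nu v$ by $\partial_\nu u$ costs at most $C\eta W$. Hence
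$$\Big|D^2u(y+t\nu)+\frac{\partial_\nu u(y)}{a_\nu(y)}K(y,t)\,\nu\otimes\nu\Big|\le C\eta W(t)+C_\eta,$$
with $C$ independent of $\eta$. If $\int_{B_1}|z|\,d\mu=\infty$, then $W(t)\to\infty$ as $t\to0$, and (a) follows. ∎

### Proof of (b)

By Lemma 5, $\partial_\nu u>0$ on $\partial\Omega$. Minimizing each function $\pm x_i$ over $\overline\Omega$ gives $2n$ boundary points $y_l$ whose inner normals $\nu_l$ are the vectors $\pm e_i$. For every $z$, some $l$ satisfies
$$-z\cdot\nu_l\ge|z|/\sqrt n.\tag{4.5}$$

It suffices to prove the lower bound for small $r$. If $\int_{B_1}|z|\,d\mu<\infty$, then $\omega(r)\le Cr$, and the bound holds because $D^2u\not\equiv0$.

Otherwise $r=o(\omega(r))$. For $\theta\ge0$ we have $\int_0^r(\theta-t)_+dt\ge\frac12\theta\min(\theta,r)$, so (4.5) gives
$$\sum_l\int_0^rK(y_l,t)\,dt\ge\frac{\inf q}{2n}\big(\omega(r)-r\big).$$
On the other hand, integrating (a) and using (2.7) yields
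$$\nu_l\cdot\big(Du(y_l)-Du(y_l+r\nu_l)\big)=\frac{\partial_\nu u(y_l)}{a_\nu(y_l)}\int_0^rK(y_l,t)\,dt+o(\omega(r)).$$
Summing over $l$ proves the lower bound.

Since $\omega(r)/r\to1+\int_{B_1}|z|\,d\mu$ as $r\to0$, the characterization of $C^{1,1}$ and $C^2$ regularity follows from this bound and Theorem A.

The Corollary shows that $(H_s)$ implies $u\in C^{3-2s}(\overline\Omega)$. Conversely, assume $u\in C^{3-2s}(\overline\Omega)$. If $s>1/2$, then
$$r^2\mu(\{r\le|z|<1\})\le\omega(r)\le Cr^{2-2s},$$
which gives $(H_s)$.

Let $s<1/2$ and $\beta=1-2s\le\alpha$. We already know that $\int_{B_1}|z|\,d\mu<\infty$. Apply (4.1) with $v=u$. The function $I=\int G_z\,d\mu$ is continuous on $\overline\Omega$ by dominated convergence, and $I=f-Pu-JU\in C^\beta(\overline\Omega)$. For fixed small $\varepsilon$ and $t<\varepsilon$,
$$I(y_l+t\nu_l)-I(y_l)=\int_{B_\varepsilon}q(y_l,z)\int_0^t\big(\mathbf 1_{\mathbb R^n\setminus\Omega}\,\nu_l\cdot DU\big)(y_l+z+\tau\nu_l)\,d\tau\,d\mu(z)+O(t^\alpha).$$
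Near $y_l$ we have $\nu_l\cdot DU\ge c_1>0$, so the inner integral is nonnegative. If (4.5) holds, then $y_l+z+\tau\nu_l\notin\Omega$ for $0\le\tau\le|z|/(2\sqrt n)$. In that case the inner integral is at least $c_2\min(t,|z|)$. Summing over $l$ gives
$$t\,\mu(\{t\le|z|<\varepsilon\})\le\int_{B_\varepsilon}\min(t,|z|)\,d\mu\le Ct^{1-2s}.$$
This gives $(H_s)$. ∎

## 5. Proof of Theorem C

We use the basic properties of pseudodifferential operators from [9, §18.1]: Sobolev boundedness, commutators, pseudolocality, and invariance of classical operators under changes of coordinates. Functions on $\Omega$ are extended by zero before such an operator is applied, and the result is restricted to $\Omega$.

Extend $q$ and the coefficients of $P$ smoothly to $x\in\mathbb R^n$, with compact support in $x$. The symbol of $J$ is
$$p(x,\xi)=\int(1-\cos z\cdot\xi)\,q(x,z)|z|^{-n-2s}\,dz.$$
It is even and homogeneous of degree $2s$ in $\xi$. It is also smooth for $\xi\ne0$. To see this, split the kernel with a smooth cutoff: the part near $0$ gives a smooth function, and the tail is a symbol in $z$, whose Fourier transform is smooth away from $0$. Note that $p(y,\nu)>0$ if $q(y,\cdot)\not\equiv0$.

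Let $Q$ be the operator with symbol $(1-\chi(\xi))p(x,\xi)$, where $\chi\in C_c^\infty$ is even and equals $1$ near $0$. By mollification, $Ju=p(x,D)u$ in $\Omega$. The low frequencies contribute a function that is smooth on $\mathbb R^n$. Hence
$$(P+Q)u=f_1\ \text{ in }\Omega,\qquad f_1\in C^\infty(\overline\Omega).\tag{5.1}$$

Near $\partial\Omega$ we use coordinates $(y,t)$ with $t=d$. For $\kappa\in\mathbb R$, let $\mathcal A^\kappa$ consist of the $v\in C^\infty(\Omega)$ such that, in boundary charts,
$$|\partial_y^\beta(t\partial_t)^jv|\le C_{\beta,j}\,t^\kappa\qquad\text{for all }\beta,j.$$

### 5.1. Tangential smoothness

**Lemma 6.** *The solution $u$ belongs to $\mathcal A^{1/2}$.*

*Proof.* The operator $A=P+Q$ has order $2$. Since $|\langle Qv,v\rangle|\le C\|v\|_{H^s}^2$ and $s<1$, ellipticity and interpolation give
$$\|v\|_{H^1}\le C\big(\|Av\|_{H^{-1}(\Omega)}+\|v\|_{L^2}\big)\qquad(v\in H^1_0(\Omega)).\tag{5.2}$$

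Let $Z$ be a smooth, compactly supported vector field tangent to $\partial\Omega$. Its flow preserves $\Omega$. Let $\Phi_h$ denote composition with this flow. Since $[A,Z]$ has order $2$, the operator
$$A\Phi_h-\Phi_hA=\int_0^h\Phi_{h-\tau}[A,Z]\Phi_\tau\,d\tau$$
has norm $O(|h|)$ from $H^1(\mathbb R^n)$ to $H^{-1}(\mathbb R^n)$.

Suppose that $v\in H_0^1(\Omega)$ and $ZAv\in H^{-1}(\Omega)$. Then $\|(\Phi_h-1)Av\|_{H^{-1}(\Omega)}=O(|h|)$, so (5.2) gives $\|\Phi_hv-v\|_{H^1}=O(|h|)$. Thus $Zv\in H^1_0(\Omega)$.

We deduce by induction that $Z_1\cdots Z_ku\in H_0^1(\Omega)$ for all such fields. The case $k=0$ follows from Theorem A. For the inductive step, let $v=Z_1\cdots Z_ku$. In $\Omega$, the distribution $ZAv$ equals $ZZ_1\cdots Z_kf_1$ plus a finite sum of terms $A'v'$. Here $A'$ is an iterated commutator of order $2$, and $v'$ is obtained by applying at most $k$ of the fields to $u$. So $ZAv\in H^{-1}(\Omega)$, as required.

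In particular $u\in C^\infty(\Omega)$. In a boundary chart, each $\partial_y^\beta(t\partial_t)^ju$ is in $H^1$ with zero trace. Its $L^2$ norm in $y$ at height $t$ is therefore $O(t^{1/2})$. Sobolev embedding in $y$ finishes the proof. ∎

### 5.2. The action of $Q$ at the boundary

**Lemma 7.**

(a) *If $v\in\mathcal A^\kappa$ with $\kappa>0$, then $Qv\in C^\infty(\overline\Omega)+\mathcal A^{\kappa'}$ for every $\kappa'<\kappa-2s$.*

*Now let $v=g\,\delta^\lambda\log^k\delta$, with $g\in C^\infty(\overline\Omega)$, $\lambda\ge1$ and $k\in\mathbb N_0$. Put $\rho=\lambda-2s>-1$.*

(b) *For every $M$, modulo $C^\infty(\overline\Omega)+\mathcal A^M$, the function $Qv$ is a finite sum of terms $g'\delta^\rho\log^{k'}\delta$ with $g'\in C^\infty(\overline\Omega)$. Here $k'\le k$ if $\rho\notin\mathbb Z$, and $k'\le k+1$ if $\rho\in\mathbb Z$.*

(c) *Let $k=0$. In $Qv(y+t\nu)$, the coefficient of $t^\rho$ (if $\rho\notin\mathbb Z$) or of $t^\rho\log t$ (if $\rho\in\mathbb Z$) is a nonzero constant times $g(y)\,p(y,\nu)\sin\pi(\lambda-s)$.*

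(d) *If $k=0$ and $\lambda-s\in\mathbb Z$, then $Qv\in C^\infty(\overline\Omega)$.*

*Proof.* Part (d) follows from Hörmander's transmission theorem [9, Theorem 18.2.18], also stated in [8, Proposition 1]. The case we need is this. A classical operator of order $2s$ maps $\delta^sC^\infty(\overline\Omega)$ into $C^\infty(\overline\Omega)$ if the homogeneous terms $p_j$ of its symbol, of degree $2s-j$, satisfy $p_j(x,-\xi)=(-1)^jp_j(x,\xi)$. Our symbol has the single even term $p_0=p$.

For the other parts, a partition of unity and pseudolocality reduce us to $v$ supported in one boundary chart. In that chart, up to a smoothing operator, $Q$ has a classical symbol $\tilde p(y,t,\eta,\tau)$ of order $2s$. Its principal part at $t=0$, $\eta=0$ is $p(y,\nu)|\tau|^{2s}$.

Let $\hat v(y,\tau)$ be the Fourier transform in $t$. Let $S^r$ be the class of smooth $h(y,t,\tau)$ with $|\partial_{y,t}^\beta\partial_\tau^jh|\le C_{\beta,j}\langle\tau\rangle^{r-j}$, where $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$. Write
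$$\check h(y,t)=\frac1{2\pi}\int e^{it\tau}h(y,t,\tau)\,d\tau\qquad(t>0).$$

**Step 1: size estimates.** We have
$$v\in\mathcal A^\kappa,\ \kappa>0\ \Longrightarrow\ \hat v\in S^{-1-\kappa},\tag{5.3}$$
$$h\in S^{-1-\kappa},\ \kappa\notin\mathbb Z\ \Longrightarrow\ \check h\in C^\infty(\{t\ge0\})+\mathcal A^\kappa.\tag{5.4}$$

For (5.3), split $v$ smoothly into pieces supported where $t\sim2^{-l}$. Integration by parts bounds their transforms by $C_M2^{-l(1+\kappa)}(1+2^{-l}|\tau|)^{-M}$. The sum is $O(\langle\tau\rangle^{-1-\kappa})$. For the derivatives, apply the same argument to $t^j\partial_y^\beta v\in\mathcal A^{\kappa+j}$.

For (5.4), first regard the argument $t$ of $h$ as an independent parameter $t'$. Split $h$ into pieces $h_l$ supported where $\langle\tau\rangle\sim2^l$. Then
$$|\partial_t^j\check h_l|\le C_M2^{l(j-\kappa)}(1+2^lt)^{-M},$$
and the same bounds hold after differentiation in $(y,t')$. The sum over $l$ converges uniformly if $j<\kappa$, and is $O(t^{\kappa-j})$ if $j>\kappa$. If $\kappa>0$, subtract the Taylor polynomial in $t$ of degree $\lfloor\kappa\rfloor$. Then set $t'=t$.

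**Step 2: the amplitude of $Qv$.** Suppose that $\hat v\in S^r$, and let $\mathcal Fv$ be the full Fourier transform. Then $Qv=\check h$, where
$$h(y,t,\tau)=(2\pi)^{1-n}\int e^{iy\cdot\eta}\,\tilde p(y,t,\eta,\tau)\,\mathcal Fv(\eta,\tau)\,d\eta.$$
We have $|\partial_\tau^j\mathcal Fv|\le C_{j,M}\langle\eta\rangle^{-M}\langle\tau\rangle^{r-j}$ for all $M$, and $\langle\tau\rangle\le\langle(\eta,\tau)\rangle\le\langle\eta\rangle\langle\tau\rangle$. Taylor's formula for $\tilde p$ at $\eta=0$ therefore gives
$$h-\sum_{|\beta|<M}\frac1{\beta!}\,\partial_\eta^\beta\tilde p(y,t,0,\tau)\,(-i\partial_y)^\beta\hat v(y,\tau)\in S^{r+2s-M}.\tag{5.5}$$
The case $M=0$, together with (5.3) and (5.4), proves (a).

**Step 3: powers and logarithms.** Fix a smooth function $\zeta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
$$h^\pm_{\theta,k}(\tau)=\zeta(\pm\tau)\,|\tau|^{-1-\theta}\log^k|\tau|.$$
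For $\pm\tau>0$, the Fourier transform of $t_+^\lambda$ is
$$\Gamma(\lambda+1)\,e^{\mp i\pi(\lambda+1)/2}\,|\tau|^{-1-\lambda}.\tag{5.6}$$
Differentiation in $\lambda$ gives the transform of $t_+^\lambda\log^kt$. Multiplication by a cutoff equal to $1$ near $t=0$ changes these transforms on $|\tau|\ge1$ only by rapidly decreasing symbols.

Expand $g$ in powers of $t$, and apply (5.3) to the remainder. Then use (5.5) and the homogeneous expansion of $\tilde p$. Modulo a symbol of arbitrarily negative order, $h$ is a finite sum of terms
$$g'(y,t)\,h^\pm_{\rho+j,k'}(\tau),\qquad g'\text{ smooth},\quad j\in\mathbb N_0,\quad k'\le k.\tag{5.7}$$

It remains to identify $w_k=\check h^\pm_{\theta,k}$. Since $(\partial_\tau\tau+\theta)h^\pm_{\theta,k}-kh^\pm_{\theta,k-1}\in C_c^\infty(\mathbb R)$, we have
$$(t\partial_t-\theta)w_k=-kw_{k-1}+\psi_k,\qquad\psi_k\in C^\infty(\mathbb R).$$
For smooth $\psi$, the equation $(t\partial_t-\theta)w=\psi$ has a solution that is smooth on $[0,\infty)$, apart from a multiple of $t^\theta\log t$ when $\theta\in\mathbb N_0$. Indeed, solve term by term for a Taylor polynomial of $\psi$ of degree greater than $\theta$. For the remainder $\tilde\psi$, use $\int_0^1r^{-\theta-1}\tilde\psi(rt)\,dr$.

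By induction on $k$, the function $w_k$ is a smooth function plus $t^\theta$ times a polynomial in $\log t$. The degree is at most $k$ if $\theta\notin\mathbb N_0$, and at most $k+1$ otherwise. With (5.4), this proves (b).

**Step 4: the leading coefficient.** Let $k=0$. Only the terms with $j=0$ in (5.7) affect the coefficient in (c). By (5.5) and (5.6), their sum at $t=0$ is
$$g(y)\,p(y,\nu)\,\Gamma(\lambda+1)\,h_*(\tau),\qquad h_*=\sum_\pm e^{\mp i\pi(\lambda+1)/2}h^\pm_{\rho,0}.$$
Take an integer $l>\rho$. By (5.6), the oscillatory integral $\int_0^\infty e^{it\tau}\tau^{l-\rho-1}d\tau$ equals $\Gamma(l-\rho)e^{i\pi(l-\rho)/2}t^{\rho-l}$. So, modulo a smooth function,
$$\partial_t^l\check h_*=\frac{(-1)^l}\pi\,\Gamma(l-\rho)\cos\frac{\pi(\lambda+1+\rho)}2\;t^{\rho-l}=\frac{(-1)^{l+1}}\pi\,\Gamma(l-\rho)\sin\pi(\lambda-s)\;t^{\rho-l}.$$
Integrating $l$ times proves (c). ∎

### 5.3. The expansion

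In cases (ii) and (iii), $N$ is the least positive integer with $N\sigma\in\mathbb Z$. In case (i), set $N=\infty$. With $g$ ranging over $C^\infty(\overline\Omega)$ and $\ell,k$ over integers, define
$$\mathcal E=\operatorname{span}\{g\,\delta^{1+\ell\sigma}\log^k\delta:\ \ell\ge0,\ 0\le k\le\ell/N\},$$
$$\mathcal G=C^\infty(\overline\Omega)+\operatorname{span}\{g\,\delta^{\ell\sigma-1}\log^k\delta:\ \ell\ge1,\ 0\le k\le\ell/N\}.$$
In case (ii), restrict both definitions to $\ell\le L$. Then no logarithms occur in cases (i) and (ii).

We first show that
$$Q\mathcal E\subset\mathcal G+\mathcal A^M\qquad\text{for every }M.\tag{5.8}$$
Apply Lemma 7(b) with $\lambda=1+\ell\sigma$, so that $\rho=(\ell+1)\sigma-1$. This is an integer exactly when $N$ divides $\ell+1$. In that event $\lfloor(\ell+1)/N\rfloor=\lfloor\ell/N\rfloor+1$, so the extra logarithm is allowed in $\mathcal G$. For the last index $\ell=L$ in case (ii), we have $\lambda-s=(2L+1)(1-s)\in\mathbb Z$, and Lemma 7(d) applies. This proves (5.8).

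Near the boundary, (5.1) reads
$$\partial_t^2u=Bu+a_*^{-1}(Qu-f_1),\qquad a_*=a^{ij}\partial_id\,\partial_jd>0.\tag{5.9}$$
Here $B$ is a differential operator with smooth coefficients, and each of its terms contains at most one $t$-derivative. Thus, near the boundary, $B\mathcal E\subset\mathcal G$ and $B\mathcal A^\kappa\subset\mathcal A^{\kappa-1}$.

**Claim.** $u\in\mathcal E+\mathcal A^\kappa$ for every $\kappa$.

Lemma 6 gives the case $\kappa=1/2$. Suppose that the claim holds for some $\kappa>0$. Take $\kappa'\ne1$ with $\kappa<\kappa'<\kappa+\min(1,\sigma)$. By (5.8), (5.9) and Lemma 7(a),
$$\partial_t^2u\in\mathcal G+\mathcal A^{\kappa'-2}.$$
Expand the smooth coefficients in $t$. Then $\partial_t^2u$ is the sum of a smooth function, finitely many terms $g(y)t^{j+\ell\sigma-1}\log^kt$ from $\mathcal G$, and a remainder in $\mathcal A^{\kappa'-2}$.

All the exponents $j+\ell\sigma-1$ exceed $-1$. So integrating the first two kinds of terms twice from $t=0$ gives elements of $\mathcal E$. The remainder has a second primitive in $\mathcal A^{\kappa'}$. If $\kappa'>1$, integrate it twice from $0$. If $\kappa'<1$, integrate first from $t_0$ and then from $0$.

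The function $u$ differs from the sum of these primitives by $g_0(y)+g_1(y)t$. Both $g_0$ and $g_1$ are smooth, because everything is smooth for $t>0$. The boundary condition forces $g_0=0$. Hence $u\in\mathcal E+\mathcal A^{\kappa'}$, and iteration proves the claim.

Consequently there is an expansion
$$u\sim t\sum_{\theta,k}u_{\theta,k}(y)\,t^\theta\log^kt,\qquad u_{\theta,k}\in C^\infty(\partial\Omega),\tag{5.10}$$
whose remainders lie in $\mathcal A^\kappa$ with $\kappa$ arbitrarily large. The sum runs over the distinct pairs $(\theta,k)$ with $\theta=j+\ell\sigma$, $j\in\mathbb N_0$, and $(\ell,k)$ as in $\mathcal E$. The coefficients are unique, because the functions $t^\theta\log^kt$ have distinct orders of magnitude as $t\to 0$. In particular, $\partial_\nu u=u_{0,0}$ is smooth.

In case (iii), fix for each pair $(\theta,k)$ one representation
$$t^\theta\log^kt=t^j\,(t^\sigma)^{\ell-Nk}\,(t^{N\sigma}\log t)^k.$$
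This turns the sum in (5.10) into a formal power series in three variables, with coefficients in $C^\infty(\partial\Omega)$. By Borel's lemma, it is the Taylor series of a smooth function $F_0(y,t,\xi_1,\xi_2)$. We may take $F_0$ supported in $\{|t|<t_0\}$.

Every smooth function of $(y,t,t^\sigma,t^{N\sigma}\log t)$ lies in $\mathcal A^0$. Taylor's formula therefore shows that
$$u/\delta-F_0(y,t,\delta^\sigma,\delta^{N\sigma}\log\delta)\in\bigcap_\kappa\mathcal A^\kappa\subset C^\infty(\overline\Omega).$$
Adding this difference to $F_0$ proves (iii). Case (i) is the same without the last variable. In case (ii), apply Borel's lemma in $t$ separately for each $\ell\le L$, and absorb the flat remainder into $g_0$.

### 5.4. The coefficients do not vanish

For $0\le\ell<N$, let $U_\ell(y)$ be the coefficient of $t^{1+\ell\sigma}$ in (5.10). In case (iii), let $U_N(y)$ be the coefficient of $t^{1+N\sigma}\log t$.

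For $1\le\ell<N$, we compare the coefficients of $t^{\ell\sigma-1}$ in (5.9). For $\ell=N$ in case (iii), we compare those of $t^{N\sigma-1}\log t$. Smooth functions contribute to neither. The left side gives $\ell\sigma(1+\ell\sigma)U_\ell$.

For the right side, consider a term $g(y)t^{1+j+\ell'\sigma}\log^kt$ of $u$.

- It can contribute through $B$ only if $\ell'<\ell$ and $(\ell-\ell')\sigma\in\mathbb Z$. This forces $\ell'=0$ and $\ell=N$. But then $k=0$ and $B$ produces no logarithm, so there is no contribution.
- By Lemma 7(b), it can contribute through $Q$ only if $j+(\ell'+1)\sigma\le\ell\sigma$ and $(\ell-\ell'-1)\sigma\in\mathbb Z$. This forces $\ell'=\ell-1$ and $j=k=0$.

Lemma 7(c) with $\lambda=1+(\ell-1)\sigma$ now gives
$$U_\ell(y)=C_{\ell,s}\,\frac{p(y,\nu)}{a_\nu(y)}\,\sin\big(\pi(2\ell-1)(1-s)\big)\,U_{\ell-1}(y),\qquad C_{\ell,s}\ne0.$$
The sine vanishes only when $(2\ell-1)s\in\mathbb Z$. This never happens in cases (i) and (iii), and it does not happen for $\ell\le L$ in case (ii). Since $U_0=\partial_\nu u$, the proof of Theorem C is complete. ∎
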